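\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Regular homotopy classes of singular maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57R45; 58K30; 57R42}
\keywords{Whitney umbrella, immersion, regular homotopy, band surgery}

\begin{abstract}
A map of a closed connected $n$-manifold into $\Real^{2n-1}$ is locally
generic if all of its singular points are cross-caps. Juh\'asz proved
for $n \neq 3$ that two such maps with the same positive number of
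cross-caps can be joined by a path of locally generic maps. We give a
short proof, using band surgery on the singular curve of a homotopy
between the two differentials. It works for every $n \ge 2$, including
$n=3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the work of Juh\'asz on locally generic maps
$M^n \to \Real^{2n-1}$. He showed, in \cite{J1} for $n=2$ and in
\cite{J2} for $n>3$, that as soon as such a map has a cross-cap, the
number of its cross-caps determines its regular homotopy class. The
proof in \cite{J2} goes skeleton by skeleton and meets two obstructions.
The first is identified with a linking number and is removed by dragging
a cross-cap around a closed curve. The second is removed by merging
double curves with a Whitney trick and then applying Ekholm's geometric
classification of immersions $S^n \to \Real^{2n-1}$.

Here we work with one curve in $M^n \times [0,1]$ instead, namely the
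locus where a generic homotopy between the two differentials drops rank.
Cutting and rejoining this curve turns it into a braid, and Hirsch's
theorem then gives the regular homotopy. No obstruction groups, signs of
cross-caps or double curves appear. Besides general position and isotopy
extension, we quote only Hirsch's theorem and Whitney's characterization
of the cross-cap. The argument also settles the case $n=3$, which is
excluded in \cite{J2}.

Several ideas are borrowed. That an existing cross-cap can absorb
unwanted closed curves is the guiding idea of \cite{J1,J2}. Studying a
bundle homomorphism through its degeneracy locus is the singularity
method of Koschorke \cite{Koschorke}, a descendant of the Pontryagin
construction, and surgery on singular sets was developed by Eliashberg
\cite{Eliashberg}. Constructing a map first near its singular set, and
then elsewhere by an $h$-principle, is also a familiar scheme; see for
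example \cite{Ando,Ryabichev}. We use no results from these papers.

\subsection{Preliminary definitions}

Throughout, $n \ge 2$ and $I=[0,1]$. All manifolds, maps and families
are smooth, and $M=M^n$ is a closed connected manifold, orientable or
not.

\begin{defn}
A singular point of $f \colon M \to \Real^{2n-1}$ is a \emph{cross-cap}
if $f$ has the form
\[
(x_1,\dots,x_n) \mapsto
(x_1,\dots,x_{n-1},\,x_1x_n,\dots,x_{n-1}x_n,\,x_n^2)
\]
in suitable coordinates centered at the point and at its image. We call
$f$ \emph{locally generic} if it has no other singular points. Its
singular set $S(f)$ is then finite, and we call $f$ \emph{singular} if
$S(f) \neq \emptyset$.
\end{defn}

\begin{defn} \label{defn:reg}
A \emph{regular homotopy} is a family $f_t$, $t \in I$, of locally
generic maps. If there is one with $f_0=f$ and $f_1=g$, we write
$f \sim g$.
\end{defn}

\subsection{The classification theorem}

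\begin{thm} \label{thm:main}
Let $n \ge 2$. For any two singular locally generic maps
$f,g \colon M^n \to \Real^{2n-1}$ of a closed connected manifold,
\[
f \sim g \Leftrightarrow \abs{S(f)}=\abs{S(g)}.
\]
\end{thm}

\begin{rem}
Connectedness is assumed explicitly in \cite{J1} and tacitly in
\cite{J2}. It is necessary, since the number of cross-caps on each
component is invariant.
\end{rem}

\section{Known results used in the proof of Theorem \ref{thm:main}}

\subsection{Hirsch's theorem}

We need the relative one-parameter form of the Smale--Hirsch theorem
\cite{Hirsch}; see also \cite{EM,Gromov}.

\begin{thm} \label{thm:hirsch}
Let $N$ be a compact $n$-manifold with boundary, let $q>n$, and let
$f_0,f_1 \colon N \to \Real^q$ be immersions. Let
$\phi_t \colon TN \to \Real^q$ be a family of fiberwise linear
injections from $df_0$ to $df_1$. Suppose that on a neighborhood of
$\partial N$ we have $\phi_t=dh_t$ for a family of maps $h_t$ from $f_0$
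to $f_1$. Then $f_0$ and $f_1$ are joined by a family of immersions that
agrees with $h_t$ near $\partial N$.
\end{thm}

\subsection{Cross-caps and transversality}

The linear maps $\Real^n \to \Real^{2n-1}$ with $r$-dimensional kernel
form a submanifold of codimension $r(n-1+r)$. This is $n$ for $r=1$, and
more than $n+1$ for $r \ge 2$. We write $\Sigma$ for the stratum $r=1$,
and also for the corresponding subbundle of $\Hom(E,\Real^{2n-1})$ when
$E$ is a vector bundle of rank $n$.

\begin{defn}
A section $\phi$ of $\Hom(E,\Real^{2n-1})$ is \emph{non-degenerate} if
it has rank at least $n-1$ everywhere and is transverse to $\Sigma$. We
put $S(\phi)=\phi^{-1}(\Sigma)$.
\end{defn}

Among the block matrices
$\left(\begin{smallmatrix} P&Q\\ R&s \end{smallmatrix}\right)$ with
$P \in GL_{n-1}$, the stratum $\Sigma$ is the zero set of the
$\Real^n$-valued submersion $s-RP^{-1}Q$. This gives two tests. First,
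if in some local frames
\begin{equation} \label{eqn:block}
\phi=\begin{pmatrix} \mathrm{Id}_{n-1} & * \\ 0 & s \end{pmatrix},
\end{equation}
then $S(\phi)=s^{-1}(0)$, and $\phi$ is non-degenerate exactly when $0$
is a regular value of $s$. Second, let $\phi$ be a matrix function on
$\Real^n$ with columns $c_1,\dots,c_n$, and let $\ker\phi(0)$ be the
last coordinate axis. Then $\phi$ is transverse to $\Sigma$ at $0$
exactly when
\begin{equation} \label{eqn:basis}
c_1(0),\dots,c_{n-1}(0),\ \partial_1c_n(0),\dots,\partial_nc_n(0)
\quad\text{is a basis of }\Real^{2n-1}.
\end{equation}

The next theorem is due to Whitney \cite{Whitney}; see also
\cite[Chapter VII, \S 4]{GG}.

\begin{thm} \label{thm:whitney}
A point $p$ is a cross-cap of a map $f$ from an $n$-manifold to
$\Real^{2n-1}$ if and only if $df_p \in \Sigma$ and $df$ is transverse
to $\Sigma$ at $p$. Thus $f$ is locally generic if and only if $df$ is
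non-degenerate.
\end{thm}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline}

A generic homotopy from $df$ to $dg$ drops rank along a curve in
$M \times I$. Near an arc joining two points of this curve, the homotopy
has the form \eqref{eqn:block} with an $s$ that we can write down (Lemma
\ref{lem:model}). By changing $s$ we can merge components of the curve
(Lemma \ref{lem:merge}), until all of them run from $M \times \{0\}$ to
$M \times \{1\}$. We then move the curve until it is a braid (Lemma
\ref{lem:move}) and pass from bundle homomorphisms back to maps
(Proposition \ref{prop:realize}).

\subsection{Setup}

Let $E$ be the pull-back of $TM$ to $M \times I$. A section $\Phi$ of
$\Hom(E,\Real^{2n-1})$ is the same as a family $\Phi_t$ of sections of
$\Hom(TM,\Real^{2n-1})$. Every $\Phi_t$ is non-degenerate if and only if
$\Phi$ is non-degenerate and the curve $S(\Phi)$ is transverse to all
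the slices $M \times \{t\}$. In that case $S(\Phi) \to I$ is a finite
covering. Taking $\Phi_t=df_t$ for a regular homotopy $f_t$, we obtain
the implication $f \sim g \Rightarrow \abs{S(f)}=\abs{S(g)}$.

For the converse, fix locally generic maps $f$ and $g$.

\begin{defn}
A \emph{formal homotopy} is a non-degenerate section $\Phi$ of
$\Hom(E,\Real^{2n-1})$ with $\Phi_t=df$ for $t$ near $0$ and $\Phi_t=dg$
for $t$ near $1$. A curve $C \subset M \times I$ is \emph{admissible} if
$C=S(\Phi)$ for some formal homotopy $\Phi$.
\end{defn}

Formal homotopies exist: interpolate between $df$ and $dg$ by convex
combinations, and make the result transverse to all the rank strata by a
perturbation away from $M \times \partial I$. An admissible curve is a
compact $1$-manifold with boundary
$(S(f) \times \{0\}) \cup (S(g) \times \{1\})$, and it is vertical near
its boundary.

\subsection{A normal form along an arc}

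Let $\Phi$ be a formal homotopy and $C=S(\Phi)$. Let
$\alpha \subset M \times (0,1)$ be an embedded arc that meets $C$
exactly in its endpoints $a$ and $b$. An \emph{equation of $C$} is a map
$\sigma$ from a neighborhood $U$ of $\alpha$ to $\Real^n$ such that $0$
is a regular value and $\sigma^{-1}(0)=C \cap U$. Its differential
co-orients $C$ at $a$ and at $b$.

\begin{lem} \label{lem:model}
Suppose that two equations of $C$ induce the same co-orientation at $a$
and opposite ones at $b$. Then for one of them, $\sigma$, there are
frames of $E$ and $\Real^{2n-1}$ over an open neighborhood
$U \subset M \times (0,1)$ of $\alpha$ in which
\[
\Phi=\begin{pmatrix} \mathrm{Id}_{n-1} & * \\ 0 & \sigma \end{pmatrix}.
\]
Consequently, if $\sigma' \colon U \to \Real^n$ has $0$ as a regular
value and equals $\sigma$ outside a compact subset of $U$, then
$(C \setminus U) \cup (\sigma')^{-1}(0)$ is admissible.
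\end{lem}

\begin{proof}
Since $n \ge 2$, there is a frame $e_1,\dots,e_n$ of $E$ near $\alpha$
such that $e_n$ spans $\ker\Phi$ at $a$ and at $b$. At the other points
of $\alpha$ the map $\Phi$ is injective. Hence
$\Phi e_1,\dots,\Phi e_{n-1}$ are independent along all of $\alpha$, and
so on a contractible neighborhood of it. Complete them there to a frame
of $\Real^{2n-1}$ by $w_1,\dots,w_n$. Now $\Phi$ has the form
\eqref{eqn:block}, and $s$ is an equation of $C$. After changing the
sign of $w_n$ if necessary, one of the two given equations, $\sigma$,
induces the same co-orientation as $s$ at both $a$ and $b$.

It suffices to find a $GL_n^+$-valued function $A$ near $\alpha$ with
$s=A\sigma$, for then we may replace $(w_1,\dots,w_n)$ by
$(w_1,\dots,w_n)A$. Near $a$ and $b$ the components of $\sigma$ are part
of a coordinate system, so Hadamard's lemma gives a matrix function $A$
with $s=A\sigma$. At these two points $ds=A\,d\sigma$, whence
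$\det A>0$. Off $C$, both $s$ and $\sigma$ are non-zero, so the
solutions $A \in GL_n^+$ of $s=A\sigma$ form a fiber bundle. Its fiber
is the stabilizer of a non-zero vector, which is diffeomorphic to
$GL_{n-1}^+ \times \Real^{n-1}$ and hence connected. The sections given
near the two ends of $\alpha$ therefore extend, after shrinking their
domains, over a thin tube around $\alpha$.

For the last assertion, substitute $\sigma'$ for $\sigma$ in the matrix
of $\Phi$.
\end{proof}

\subsection{Merging singular curves}

\begin{lem} \label{lem:merge}
Let $C_1$ and $C_2$ be distinct components of an admissible curve $C$.
One can delete a small interior interval from each, and join the two
loose ends of $C_1$ to the two loose ends of $C_2$ in some order, so
that the resulting curve is admissible.
\end{lem}

\begin{proof}
As $M$ is connected and $C$ has codimension $n \ge 2$, there is an arc
$\alpha$ as above from $a \in C_1$ to $b \in C_2$, not tangent to $C$ at
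its ends. Choose coordinates
$(x,y,z) \in \Real \times \Real \times \Real^{n-1}$ near $\alpha$ in
which
\[
\alpha=\{\abs{x} \le 1,\ y=0,\ z=0\}, \qquad C=\{x=\pm1,\ z=0\}.
\]
(To get the band $z=0$, prolong $\alpha$ slightly and move it by the
flow of a vector field tangent to $C$ and nowhere tangent to $\alpha$.)
Then $(x^2-1,z)$ is an equation of $C$.

Rotating the $(y,z_1)$-plane through an angle $\theta(x)$, equal to $0$
near $x=-1$ and to $\pi$ near $x=1$, gives a second coordinate system of
the same kind. The corresponding equation is unchanged near $a$, and has
$z_1$ replaced by $-z_1$ near $b$. So in one of the two coordinate
systems the conclusion of Lemma \ref{lem:model} holds for
$\sigma=(x^2-1,z)$. Put
\[
\sigma'=\bigl(x^2-1+\beta(x,z)\rho(y),\ z\bigr).
\]
Here $\beta \ge 0$ is a cut-off function equal to $1$ near
$[-1,1] \times \{0\}$, and $\rho \ge 0$ is a bump function near $y=0$
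that takes the value $1$ exactly twice, with non-zero derivative both
times. The supports are taken so small that $\beta\rho$ has compact
support in $U$.

At a zero of $\sigma'$ we have $z=0$ and $\abs{x} \le 1$, so $\beta=1$
nearby. Thus $0$ is a regular value of $\sigma'$, and the zero set is
$\{x^2=1-\rho(y),\ z=0\}$. It has one arc on either side of the interval
where $\rho>1$, and each arc joins the line $x=-1$ to the line $x=1$.
\end{proof}

\subsection{Moving singular curves}

\begin{lem} \label{lem:move}
Let $C$ be admissible, and let the embedded curve $C'$ be obtained from
$C$ by a homotopy that is fixed near $\partial C$ and keeps the interior
of $C$ in $M \times (0,1)$. Then $C'$ is admissible.
\end{lem}

\begin{proof}
An ambient isotopy of $M \times I$, fixed near the boundary, lifts to
automorphisms of $E$ by parallel transport along its tracks. These carry
formal homotopies to formal homotopies, so such isotopies preserve
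admissibility. If $n \ge 3$, a generic homotopy of a curve in
$M \times I$ is an isotopy, and we are done by isotopy extension.

If $n=2$, a generic homotopy also has finitely many crossing changes. Up
to isotopy, each is a finger move of the following kind. A small ball
meets the curve in two straight strands $L_1$ and $L_2$, joined by a
segment $\alpha$. A diffeomorphism $\psi$, supported in an arbitrarily
small neighborhood of $\alpha$, pushes $L_1$ along $\alpha$ and past
$L_2$, and $L_1$ is replaced by $\psi(L_1)$.

Identify $\Real^2$ with $\mathbb C$, and let $\sigma_j$ be a
complex-valued submersion on the ball with zero set $L_j$. The products
$\sigma_1\sigma_2$ and $\sigma_1\overline{\sigma}_2$ are equations of
the curve. They induce the same co-orientation on $L_1$ and opposite
ones on $L_2$. So, conjugating $\sigma_2$ if necessary, we may use Lemma
\ref{lem:model} with
\[
\sigma=\sigma_1\sigma_2, \qquad
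\sigma'=(\sigma_1 \circ \psi^{-1})\,\sigma_2 .
\]
The zero set of $\sigma'$ is $\psi(L_1) \cup L_2$, and $0$ is a regular
value because these two strands are disjoint.
\end{proof}

\subsection{From homomorphisms to maps}

\begin{prop} \label{prop:realize}
Let $f_0,f_1 \colon M \to \Real^{2n-1}$ be locally generic. Suppose that
$df_0$ and $df_1$ are joined by a family $\phi_t$ of non-degenerate
sections of $\Hom(TM,\Real^{2n-1})$, all with the same singular set $S$.
Then $f_0 \sim f_1$.
\end{prop}

\begin{proof}
Let $p \in S$. Composing a chart centered at $p$ with a path of
rotations, we obtain coordinates $x=(x',x_n)$, depending on $t$, in
which $\ker\phi_t(0)$ is spanned by $\partial_n$. Put
$u_t=(1-t)f_0+tf_1$ and $\delta_t=\phi_t-du_t$, and define near $p$
\[
h_t(x)=u_t(x)+\sum_{i<n}x_i\,\delta_t(0)\partial_i
+\int_0^{x_n}\delta_t(x',r)\partial_n\,dr .
\]
Since $\delta_0=\delta_1=0$, we have $h_0=f_0$ and $h_1=f_1$. Moreover,
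$dh_t(0)=\phi_t(0)$, and $dh_t(x)$ and $\phi_t(x)$ have the same last
column $c_n(x)$ for all $x$. Hence the basis \eqref{eqn:basis} for
$\phi_t$ serves for $dh_t$ as well, and $p$ is a cross-cap of $h_t$ by
Theorem \ref{thm:whitney}.

We claim that for some $\varepsilon>0$, every convex combination of
$\phi_t(x)$ and $dh_t(x)$ is injective whenever
$0<\abs{x}<\varepsilon$ and $t \in I$. By Hadamard's lemma, its last
column is $c_n(x)=\sum_j x_jb_j(x)$, where $b_j$ is smooth in $(x,t)$
and $b_j(0)=\partial_jc_n(0)$. As $x \to 0$, its first $n-1$ columns
together with $b_1(x),\dots,b_n(x)$ tend to the basis \eqref{eqn:basis},
uniformly in $t$ and in the weights. For small $x$ they therefore form a
basis, and the claim follows.

Choose a cut-off function $0 \le \beta \le 1$ supported in
$\abs{x}<\varepsilon$ and equal to $1$ on $\abs{x} \le \varepsilon/2$,
and replace $\phi_t$ by $(1-\beta)\phi_t+\beta\,dh_t$. Do this at each
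$p \in S$. The new family still joins $df_0$ to $df_1$, is injective off
$S$, and equals $dh_t$ on the balls $\abs{x} \le \varepsilon/2$. In
particular, $p$ is the only singular point of $h_t$ in its ball. Now
apply Theorem \ref{thm:hirsch} to the complement of the balls
$\abs{x}<\varepsilon/4$. The resulting immersions fit together with the
maps $h_t$ to give a regular homotopy from $f_0$ to $f_1$.
\end{proof}

\subsection{The end of the proof}

Suppose that $\abs{S(f)}=\abs{S(g)}=k>0$, and take any admissible curve.
Call a component a \emph{through arc} if it joins $M \times \{0\}$ to
$M \times \{1\}$. Since $\abs{S(f)}=\abs{S(g)}$, there are as many arcs
with both ends on $M \times \{0\}$ as with both ends on
$M \times \{1\}$. Pair them off and apply Lemma \ref{lem:merge} to each
pair. In whichever order the loose ends are joined, each pair becomes
two through arcs. We now have $k$ through arcs and finitely many
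circles. Since $k>0$, Lemma \ref{lem:merge} lets us merge the circles,
one at a time, into a through arc. The result is an admissible curve
consisting of $k$ through arcs only.

Parametrize these arcs as $t \mapsto (m_i(t),\tau_i(t))$, $t \in I$,
with $m_i$ constant and $\tau_i(t)=t$ near each end. Deform each
$\tau_i$ linearly to the identity. Then perturb the paths $m_i$ away
from their ends so that $m_i(t) \neq m_j(t)$ for all $t$ and all
$i \neq j$; this is possible because the diagonal of $M \times M$ has
codimension $n \ge 2$. By Lemma \ref{lem:move}, there is a formal
homotopy $\Phi$ with
\[
S(\Phi)=\{(m_i(t),t) : 1 \le i \le k,\ t \in I\}.
\]
This curve is transverse to the slices, so every $\Phi_t$ is
non-degenerate.

By isotopy extension, there is a diffeotopy $\psi_t$ of $M$ with
$\psi_0=\mathrm{id}$ and $\psi_t(m_i(0))=m_i(t)$. The sections
$\Phi_t \circ d\psi_t$ are non-degenerate, all have singular set $S(f)$,
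and join $df$ to $d(g \circ \psi_1)$. Proposition \ref{prop:realize}
gives $f \sim g \circ \psi_1$, and the family $g \circ \psi_t$ gives
$g \sim g \circ \psi_1$. Hence $f \sim g$. \qed

\subsection{An application}

For $n=3$, the introduction of the arXiv version of \cite{J2}
anticipates a further integer-valued invariant of singular maps. By
Theorem \ref{thm:main} there is none for regular homotopy in the sense
of Definition \ref{defn:reg}, which is also the definition used there.
For instance, the regular homotopy classes of immersions
$S^3 \to \Real^5$ form an infinite cyclic group \cite{Smale}, but this
group acts trivially on the classes of singular maps:

\begin{cor}
If $f \colon M^3 \to \Real^5$ is singular and locally generic, and
$j \colon S^3 \to \Real^5$ is an immersion, then the connected sum
$f \# j \colon M^3 \to \Real^5$ is regularly homotopic to $f$.
\end{cor}

\begin{proof}
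The two maps have the same positive number of cross-caps.
\end{proof}

\end{document}
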